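\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nA}{\mathbf{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\hor}{\mathrm{hor}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}

\title[Log K-polystability of secant varieties]{The sharp range of log K-polystability for\\ secant varieties of rational normal curves}
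\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be the $k$-th secant variety of a rational normal curve of degree $d\geq 2k+1$, and let $T\subseteq\Sigma$ be the divisor swept out by the secant $k$-planes that contain a tangent line. For all $k\geq1$ and $d$, we prove that $(\Sigma,cT)$ is K-polystable if and only if $0\leq c<c_{k,d}$, for an explicit positive rational number $c_{k,d}$, and we identify the K-polystable degeneration at $c=c_{k,d}$. The proof rests on a formula for the K-stability wall of invariant boundaries on Fano varieties with an $\SL(2,\C)$-action. The case $c=0$, together with the construction of a polar cylinder, gives a conjecture of Kim, Park and Won.
\end{abstract}

\maketitle

\section{Introduction}
Ein--Niu--Park \cite[Theorem 1.1]{ENP} showed that a secant variety of a smooth projective curve of large degree is a Fano variety with log terminal singularities exactly when the curve is rational. This gives a series of singular Fano varieties in every odd dimension at least three. Each of them carries a distinguished pluri-anticanonical divisor. In this paper, we determine for which cone angles along that divisor there is a K\"ahler--Einstein metric.

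\medskip

All varieties are defined over $\C$, and Fano varieties and log Fano pairs are assumed to be klt. Let $C\subseteq\nP^d$ be a rational normal curve of degree $d\geq 2k+1$, where $k\geq1$. Its \emph{$k$-th secant variety}
$$
\Sigma=\Sigma_{k,d}\subseteq\nP^d
$$
is the union of the $k$-planes $\langle\xi\rangle$ spanned by the effective divisors $\xi$ of degree $k+1$ on $C$. It has dimension $2k+1$. The \emph{tangential divisor} $T\subseteq\Sigma$ is the union of those $\langle\xi\rangle$ for which $\xi$ is not reduced. For $k=1$ it is the tangent developable surface of $C$. The group $G:=\SL(2,\C)$ acts on $(\Sigma,T)$, and if $H$ is a hyperplane section, then
$$
-K_\Sigma\sim_\Q\frac{2(k+1)}{d-2k}H\quad\text{and}\quad T\sim-kK_\Sigma .
$$

\medskip

A log Fano pair has a weak K\"ahler--Einstein metric if and only if it is K-polystable (\cite{Berman}, \cite[Theorem 1.6]{LXZ}). For $(\Sigma,cT)$, the coefficient $c$ corresponds to the cone angle $2\pi(1-c)$. Two earlier results concern these pairs. Kim--Park--Won \cite[Theorem 1.1]{KPW} proved K-polystability for $k=1$ and $c=0$, and they conjectured it for all $k$ and $c=0$ \cite[Conjecture 1.3]{KPW}. Ascher--DeVleming--Liu \cite{ADL} treated $(k,d)=(1,3)$, where $\Sigma=\nP^3$ and $T$ is a quartic surface. They proved that $(\nP^3,cT)$ is K-semistable exactly for $c\leq9/13$, and they constructed the K-polystable replacement at $9/13$. This is the wall at which the unigonal divisor appears in the K-moduli of quartic K3 surfaces.

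\medskip

Our main result covers all $k$, $d$ and $c$. Put $a_j:=d-2j$ for $0\leq j\leq k$, and define
$$
M_{k,d}:=\sum_{j=0}^k\frac{a_j^{2k+1}}{\prod_{i\neq j}(a_j^2-a_i^2)}\quad\text{and}\quad c_{k,d}:=\frac1k\left(1-\frac{d-2k}{M_{k,d}}\right).
$$

\begin{theorem}\label{thm:main1}
Let $k\geq1$ and $d\geq2k+1$. Then $0<c_{k,d}<1/k$, and the following hold for every rational number $0\leq c<1/k$.
\begin{enumerate}
\item The pair $(\Sigma,cT)$ is K-polystable if and only if $c<c_{k,d}$. Hence it admits a weak K\"ahler--Einstein metric exactly in this range.
\item The pair $(\Sigma,cT)$ is K-semistable if and only if $c\leq c_{k,d}$.
\item The K-polystable degeneration of $(\Sigma,c_{k,d}T)$ is its horospherical contraction.
\end{enumerate}
\end{theorem}

The \emph{horospherical contraction} \cite{Popov} is the degeneration obtained by filtering the anticanonical ring by the highest weights of its irreducible $G$-submodules. Some values of the threshold are
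$$
c_{1,d}=\frac{d^2}{3d^2-6d+4},\qquad c_{2,5}=\frac{1007}{2398},\qquad c_{2,6}=\frac{179}{478}.
$$
In particular $c_{1,3}=9/13$, in agreement with \cite{ADL}.

\medskip

The pair $(\Sigma,\frac1kT)$ is never log canonical, so Theorem \ref{thm:main1} cannot be obtained by interpolating between $\Sigma$ and this log Calabi--Yau pair. We deduce it from a general statement. For a Fano variety $X$ with a $G$-action, put
$$
b(X):=\lim_{m\to\infty}\frac{1}{m\,h^0(X,-mK_X)}\sum|w|,
$$
where $m$ is sufficiently divisible and $w$ runs, with multiplicity, over the weights of $\operatorname{diag}(\lambda,\lambda^{-1})$ on $H^0(X,-mK_X)$. This is the first absolute moment of the Duistermaat--Heckman measure, and it is a rational number. We write $X^{ss}$ for the GIT semistable locus with respect to $-K_X$. The invariants $A_X$ and $S_X$ are recalled in Section \ref{sec:Kpoly}.

\begin{theorem}\label{thm:main2}
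Let $X$ be a Fano variety with an action of $G=\SL(2,\C)$ that has a GIT stable point. Assume that $S_X(F)<A_X(F)$ for every $G$-invariant prime divisor $F$ over $X$. Then $c_0:=1-1/b(X)$ lies in $(0,1)$. Let $D\sim_\Q-K_X$ be a $G$-invariant effective $\Q$-divisor, and let $0\leq c<1$ be rational.
\begin{enumerate}
\item If $c>c_0$, then $(X,cD)$ is not K-semistable.
\item Suppose that $(X,D)$ is log canonical on $X^{ss}$. If $c<c_0$, then $(X,cD)$ is K-polystable. The pair $(X,c_0D)$ is K-semistable but not K-polystable, and its K-polystable degeneration is its horospherical contraction.
\end{enumerate}
\end{theorem}

Thus the wall is the same for all invariant boundaries that are log canonical on $X^{ss}$, whatever their singularities along the unstable locus. The condition $(1-c)b(X)>1$ has the form of Delcroix's barycenter criterion for spherical varieties \cite{Delcroix}; see \cite{LL}, \cite{Rogers} for actions of complexity one. Here the complexity is arbitrary, and for $\Sigma$ it equals $2k-1$.

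\medskip

The proof of Theorem \ref{thm:main1} has two parts. First, we show that $S_\Sigma(F)<A_\Sigma(F)$ for invariant $F$. The argument of \cite{KPW} uses the fact that $\Sigma_{1,d}$ has three orbits, whereas there is no dense orbit for $k\geq2$. We use instead that $\Sigma_{k,d}$ is, transversally to $C$, the cone over $\Sigma_{k-1,d-2}$. The leading terms of sections along $C$ lie in linear systems that are invariant under the copy of $\SL(2,\C)$ acting on $\Sigma_{k-1,d-2}$. This allows an induction on $k$, which combines the adjunction method of Abban--Zhuang \cite{AZ} with Zhuang's argument on minimal destabilizing centers \cite{Zhuang}.

Second, we prove Theorem \ref{thm:main2}. To an invariant valuation $v$ we attach the logarithmic order of vanishing $s(v)\geq0$ of the $3$-vector field that generates the action. We prove
$$
A_X(v)-S_X(v)\geq(b(X)-1)\,s(v)\quad\text{and}\quad A_X(v)-v(D)\geq-s(v).
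$$
Both are equalities for the valuation of the horospherical contraction. The first is obtained by translating $v$ along that valuation, an operation that comes from Knop's theory of invariant valuations \cite{Knop}.

\medskip

The conjecture of Kim--Park--Won also predicts a $(-K_\Sigma)$-polar cylinder, which they constructed for $k=1$ \cite[Theorem 1.2]{KPW}. The local description of $\Sigma$ along $C$ gives one for every $k$.

\begin{proposition}\label{prop:cyl}
For $k\geq1$ and $d\geq2k+1$, the variety $\Sigma$ contains a $(-K_\Sigma)$-polar cylinder.
\end{proposition}

Section \ref{sec:secvar} contains the geometry of $(\Sigma,T)$ and the computation of $b(\Sigma)$. In Section \ref{sec:Kpoly} we treat $\Sigma$ without boundary. Theorems \ref{thm:main2} and \ref{thm:main1} are proved in Section \ref{sec:log}, and Proposition \ref{prop:cyl} in Section \ref{sec:cyl}.

\section{Secant Varieties}\label{sec:secvar}
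We put
$$
r:=k+1\quad\text{and}\quad e:=d-2k\geq1.
$$
For the induction we also allow $k=0$, with $\Sigma_{0,d}=C$. By \cite[Theorems 1.1 and 1.2]{ENP}, $\Sigma$ is a projectively normal Fano variety. We denote its affine cone by $\widehat\Sigma$ and its homogeneous coordinate ring by $R=\bigoplus R_m$. A prime marks the corresponding object for $\Sigma':=\Sigma_{k-1,d-2}$. The number $e$ is the same for $\Sigma$ and $\Sigma'$.

\medskip

Assume in this section that $k\geq1$. We recall the secant bundle from \cite[Section 3]{ENP}. View $\nP^r$ as the space of effective divisors $\xi$ of degree $r$ on $\nP^1$, with hyperplane class $A$. Let $E$ be the vector bundle with fibers $H^0(\xi,\sO_{\nP^1}(d)|_\xi)$, and let $\pi\colon B=\nP(E)\to\nP^r$ be the projection. The tautological class $H$ defines a resolution $\rho\colon B\to\Sigma$ that maps $\pi^{-1}(\xi)$ isomorphically onto $\langle\xi\rangle$. The exceptional locus of $\rho$ is a prime divisor $Z$, whose fiber over a reduced $\xi$ is the union of the hyperplanes $\langle\xi-p\rangle$ with $p\in\xi$. One has
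$$
Z\sim rH-e\pi^*A\quad\text{and}\quad K_B+Z\sim-2\pi^*A.
$$
The discriminant hypersurface $\mathscr D\subseteq\nP^r$ has degree $2k$, and $T=\rho_*\pi^*\mathscr D$. Pushing forward gives $-K_\Sigma\sim_\Q\frac{2r}{e}H$ and $T\sim-kK_\Sigma$.

\begin{proposition}\label{prop:lc}
The variety $\Sigma$ has a GIT stable point, and $(\Sigma,\frac1kT)$ is log canonical on $\Sigma^{ss}$.
\end{proposition}

\begin{proof}
View $\nP^d$ as the space of binary forms of degree $d$, with $C$ the curve of $d$-th powers. The sum of the $d$-th powers of two independent linear forms lies in $\Sigma$. It has $d\geq3$ distinct roots, so it is stable.

Since $K_B+Z+\frac1k\pi^*\mathscr D\sim_\Q0$, this divisor is the crepant pullback of $K_\Sigma+\frac1kT$. Let $\widetilde B$ be the base change of $B$ by $(\nP^1)^r\to\nP^r$. Write $\Delta$ for the sum of the pairwise diagonals of $(\nP^1)^r$, and also for its pullbacks. The finite map $\widetilde B\to B$ has ramification divisor $\Delta$. It pulls $\pi^*\mathscr D$ back to $2\Delta$, and $Z$ back to a sum of hyperplane subbundles $Z_1+\dots+Z_r$. By \cite[Proposition 5.20]{KM}, we may test log canonicity on
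\begin{equation}\label{eq:cover}
\Big(\widetilde B,\ \sum Z_i-\Delta+\frac2k\Delta\Big).
\end{equation}

Choose an affine coordinate $t$ on $\nP^1$; the resulting open sets $\nA^r$ cover $(\nP^1)^r$. Over $\nA^r$, the bundle $E$ becomes $\sO[t]/\prod(t-t_i)$, and $Z_i$ is defined by the linear form $\lambda_i=\prod_{j\neq i}(t-t_j)$. The determinant of $\lambda_1,\dots,\lambda_r$ in the basis $1,t,\dots,t^k$ is $\pm\prod_{i<j}(t_i-t_j)$. Hence the form
$$
dt_1\wedge\dots\wedge dt_r\wedge d\log(\lambda_2/\lambda_1)\wedge\dots\wedge d\log(\lambda_r/\lambda_1)
$$
has divisor $\Delta-\sum Z_i$. It follows that, over $\nA^r$, the pair \eqref{eq:cover} is crepant birational to the product of $(\nA^r,\frac2k\Delta)$ and $\nP^k$ with its toric boundary.

A log resolution of $(\nA^r,\Delta)$ is obtained by blowing up the diagonals $\{t_i=t_j\text{ for all }i,j\in I\}$ in order of increasing dimension \cite{FM}. If $|I|=n\geq2$, then the corresponding divisor has log discrepancy
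$$
n-1-\frac2k\binom n2=(n-1)\Big(1-\frac nk\Big)
$$
with respect to $(\nA^r,\frac2k\Delta)$. This is negative only for $n=r$. So $(\Sigma,\frac1kT)$ is log canonical outside the union of the osculating planes $\langle rp\rangle$ with $p\in C$. A one-parameter subgroup fixing $p$ acts on the cone over $\langle rp\rangle$ with the positive weights $d,d-2,\dots,d-2k$. Thus these planes consist of unstable points.
\end{proof}

\begin{proposition}\label{prop:b}
We have $b(\Sigma)=M_{k,d}/e$.
\end{proposition}

\begin{proof}
Put $n:=2k+1$. Let $\nu$ be the limit of the probability distributions of $w/m$, where $w$ runs over the weights of the diagonal torus on $R_m$. The torus has finitely many fixed points on $B$. They lie in the planes $\langle i[0]+(r-i)[\infty]\rangle$, so the weights of $H$ at these points belong to the set $\Lambda:=\{\pm a_0,\dots,\pm a_k\}$, which has $n+1$ elements. Since $\Sigma$ has rational singularities, the holomorphic Lefschetz formula on $B$ computes the character of $R_m$ for $m\gg0$. In the limit it gives constants $\gamma_w$ such that
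$$
\tau^n\int\exp(\tau x)\,d\nu(x)=\sum_{w\in\Lambda}\gamma_w\exp(\tau w).
$$
Comparing Taylor coefficients, we get $\int\varphi^{(n)}d\nu=\sum\gamma_w\varphi(w)$ for every polynomial $\varphi$, and hence for every function $\varphi$ of class $C^n$. The choice $\varphi=\prod_{w'\neq w}(x-w')$ yields $\gamma_w=n!/\prod_{w'\neq w}(w-w')$, that is,
$$
\gamma_{\pm a_j}=\pm\frac{n!}{2a_j\prod_{i\neq j}(a_j^2-a_i^2)}.
$$
The choice $\varphi=x^n|x|/(n+1)!$ then yields $\int|x|\,d\nu=M_{k,d}/(2r)$. It remains to multiply by $2r/e$.
\end{proof}

Choose coordinates on $\nP^d$ in which $C$ is parametrized by $x_n=t^n$ for $0\leq n\leq d$. On $\{x_0\neq0\}$, define new coordinates $t,y_0,\dots,y_{d-2}$ by
\begin{equation}\label{eq:chart}
\frac{x_0}{\sum_{n=0}^dx_nz^n}\equiv1-tz-z^2\sum_{n=0}^{d-2}y_nz^n\pmod{z^{d+1}}.
\end{equation}
The next lemma is the first step of the classical continued fraction expansion of a power series; compare \cite[Section 3]{Brogan}.

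\begin{lemma}\label{lem:chart}
These coordinates identify $\Sigma\cap\{x_0\neq0\}$ with $\nA^1\times\widehat\Sigma'$, and $C\cap\{x_0\neq0\}$ with $\nA^1\times\{o\}$, where $o$ is the vertex.
\end{lemma}

\begin{proof}
The cone $\widehat\Sigma$ is the closure of the set of truncations of the series $\sum_{i=1}^ru_i/(1-t_iz)$. By partial fractions, it is also the closure of the set of truncations of $P/Q$ with $\deg P\leq r-1$, $\deg Q\leq r$ and $Q(0)=1$. The condition $x_0=1$ means that $P(0)=1$. Given such a $P$, the polynomials $Q$ correspond bijectively to the pairs $(t,P_1)$ with $t\in\C$ and $\deg P_1\leq r-2$, through $Q=(1-tz)P-z^2P_1$. Then $\sum y_nz^n$ is the truncation of $P_1/P$. Taking closures proves the first assertion, and the second is clear from \eqref{eq:chart}.
\end{proof}

\section{K-polystability}\label{sec:Kpoly}
Let $X$ be a Fano variety and $F$ a prime divisor over $X$, with log discrepancy $A_X(F)$. Put
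$$
S_X(F):=\frac{1}{\vol(-K_X)}\int_0^\infty\vol(-K_X-xF)\,dx\quad\text{and}\quad\beta_X(F):=A_X(F)-S_X(F).
$$
The invariant $\beta_{X,\Gamma}$ of a pair is defined in the same way, with $-(K_X+\Gamma)$ in place of $-K_X$. A K-semistable log Fano pair has $\beta_{X,\Gamma}(F)\geq0$ for all $F$ (\cite{Fujita}, \cite{Li}). In the other direction we use the following.

\begin{theorem}[{\cite[Corollary 4.14]{Zhuang}}]\label{thm:Zhuang}
Let a reductive group act on a log Fano pair $(X,\Gamma)$. If $\beta_{X,\Gamma}(F)\geq0$ (resp.\ $>0$) for all invariant prime divisors $F$ over $X$, then $(X,\Gamma)$ is K-semistable (resp.\ K-polystable).
\end{theorem}

For a finite-dimensional space $W$ of sections of a line bundle, put
$$
\sigma(W,F):=\sum_{a\geq1}\dim\{f\in W\mid\ord_Ff\geq a\}.
$$
Every basis $\{f_i\}$ of $W$ satisfies $\sum\ord_Ff_i\leq\sigma(W,F)$. Equality holds if the basis is \emph{compatible} with the filtration given by $\ord_F$, meaning that each step of the filtration is spanned by basis elements. Any two filtrations have a common compatible basis \cite[Lemma 3.1]{AZ}. By \cite{BJ},
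\begin{equation}\label{eq:S}
S_\Sigma(F)=\frac{2r}{e}\lim_{m\to\infty}\frac{\sigma(R_m,F)}{m\dim R_m}.
\end{equation}

\medskip

We now introduce the linear systems used in the induction. For $f\in R_m$, let $\widetilde f\in\C[u_1,\dots,u_r,t_1,\dots,t_r]$ be the result of the substitution $x_n=\sum_iu_it_i^n$. The map $f\mapsto\widetilde f$ is injective. The polynomial $\widetilde f$ is symmetric in the pairs $(u_i,t_i)$ and homogeneous of degree $m$ in $u$. Its coefficient of $u^\mu$ has degree at most $d\mu_i$ in $t_i$. Define
$$
W_{m,l}:=\{f\in R_m\mid\deg_{u_1}\widetilde f\leq l\}.
$$
The condition says that $f(\lambda q_1+q_2+\dots+q_r)$ has degree at most $l$ in $\lambda$ for all points $q_i$ of the cone over $C$. So $W_{m,l}$ is a $G$-submodule, and $W_{m,m}=R_m$.

For a partition $\mu=(\mu_1\geq\dots\geq\mu_r\geq0)$, set $\mu_{r+1}:=0$ and
$$
p_i(\mu):=(d-2i+2)\mu_i-2\sum_{j>i}\mu_j=\sum_{j=i}^r(d-2j+2)(\mu_j-\mu_{j+1})\geq0.
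$$
Summing over all such partitions of $m$ with $\mu_1\leq l$, define
$$
N(m,l):=\sum_\mu\prod_{i=1}^r(p_i(\mu)+1)\quad\text{and}\quad\kappa(m,l):=\sum_\mu(m-\mu_1)\prod_{i=1}^r(p_i(\mu)+1).
$$
Counts of this kind occur in the functional models of Feigin--Stoyanovsky \cite{FS}. Since $\mu_1\geq m/r$, we have
\begin{equation}\label{eq:kappa}
\kappa(m,l)\leq\frac krmN(m,l).
\end{equation}
Suppose that $k\geq1$. Let $J$ be the set of integers $j\geq0$ with $m-l\leq j\leq km/r$, and put $d_j:=d(m-j)-2j$. Grouping the partitions according to $j=m-\mu_1$, we obtain
\begin{equation}\label{eq:rec}
N(m,l)=\sum_{j\in J}(d_j+1)N'(j,m-j),\qquad\kappa(m,l)=\sum_{j\in J}j(d_j+1)N'(j,m-j).
\end{equation}

For $0\neq f\in R_m$, Lemma \ref{lem:chart} lets us regard $f/x_0^m$ as an element of $\bigoplus_j\C[t]\otimes R'_j$. We write $\ini(f)$ for its nonzero component with the smallest $j$, and we call this $j$ the \emph{order} of $f$.

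\begin{lemma}\label{lem:leading}
Let $k\geq1$. If $0\neq f\in W_{m,l}$ has order $j$, then $j\in J$ and
$$
\ini(f)\in\C[t]_{\leq d_j}\otimes W'_{j,m-j}.
$$
\end{lemma}

\begin{proof}
Substitute $x_n=t_1^n+\varepsilon\sum_{i\geq2}u_it_i^n$. Modulo $\varepsilon^2$, the left side of \eqref{eq:chart} becomes
$$
1-t_1z-\varepsilon z\sum_{i\geq2}u_i(t_i-t_1)-\varepsilon z^2\sum_{i\geq2}\frac{u_i(t_i-t_1)^2}{1-t_iz}.
$$
Thus $t=t_1+O(\varepsilon)$ and $y_n=\varepsilon\sum_{i\geq2}u_i(t_i-t_1)^2t_i^n+O(\varepsilon^2)$. Let $\sum_{|\nu|=j}\varphi_\nu(t,t_2,\dots,t_r)u^\nu$ be the result of substituting $y_n=\sum_{i\geq2}u_it_i^n$ in $\ini(f)$. It follows that $\deg_{u_1}\widetilde f=m-j$, and that the coefficient of $u_1^{m-j}$ in $\widetilde f$ is
$$
\sum_{|\nu|=j}\varphi_\nu(t_1,\dots,t_r)\prod_{i\geq2}(t_i-t_1)^{2\nu_i}u_i^{\nu_i}.
$$
This has degree at most $d(m-j)$ in $t_1$, so $\deg_t\varphi_\nu\leq d_j$. By symmetry, $\widetilde f$ has degree $m-j$ in every $u_i$. Hence $\nu_2\leq m-j$ whenever $\varphi_\nu\neq0$, and $m/r\leq m-j\leq l$.
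\end{proof}

\begin{lemma}\label{lem:dim}
We have $\dim W_{m,l}\leq N(m,l)$ and $\lim_{m\to\infty}N(m,m)/\dim R_m=1$.
\end{lemma}

\begin{proof}
If $k=0$, then $\dim W_{m,l}$ and $N(m,l)$ are both $dm+1$ for $l\geq m$, and both zero otherwise. For $k\geq1$, the inequality follows by induction from Lemma \ref{lem:leading} and \eqref{eq:rec}.

For the limit, order the monomials in $u$ lexicographically. Let $L_\mu\subseteq\C[t_1,\dots,t_r]$ be the space of coefficients of $u^\mu$ in those $\widetilde f$, with $f\in R_{|\mu|}$, that involve no larger monomial. Then $\dim R_m=\sum_{|\mu|=m}\dim L_\mu$ and $L_\mu L_\nu\subseteq L_{\mu+\nu}$. For $1\leq j\leq r$, consider the maximal minors of the Hankel matrix $(x_{a+b})$ with $0\leq a<j$ and $0\leq b\leq d-j+1$. By the Cauchy--Binet formula, their leading terms are
$$
u_1\cdots u_j\prod_{a<b\leq j}(t_a-t_b)^2\cdot\chi(t_1,\dots,t_j),
$$
where $\chi$ runs over the Schur polynomials of degree at most $d-2j+2$ in each variable. These $\chi$ form a basis of $H^0(\nP^j,\sO(d-2j+2))$, where $\nP^j$ is the $j$-th symmetric product of $\nP^1$.

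The morphism
$$
\iota\colon(\nP^1)^r\longrightarrow\nP^1\times\nP^2\times\dots\times\nP^r,\qquad(q_i)\longmapsto(q_1,\,q_1+q_2,\,\dots,\,q_1+\dots+q_r)
$$
is a closed embedding. It pulls back the line bundle of multidegree $\big((d-2j+2)(\mu_j-\mu_{j+1})\big)_j$ to the line bundle of multidegree $(p_i(\mu))_i$. Apply Fujita's vanishing theorem to the ideal sheaf of the image. We get a constant $m_0$ such that the restriction of sections is surjective whenever $\mu_j-\mu_{j+1}\geq m_0$ for all $j$. For these $\mu$, products of minors show that $\dim L_\mu\geq\prod_i(p_i(\mu)+1)$. The other $O(m^{r-2})$ partitions contribute $O(m^{2r-2})$ to $N(m,m)$, while $\dim R_m$ grows like $m^{2r-1}$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Let $F$ be a prime divisor over $\Sigma$, and let $m,l\geq0$.
\begin{enumerate}
\item We have $\sigma(W_{m,l},F)\leq\frac{e}{2r}\,mN(m,l)\,A_\Sigma(F)$.
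\item If $k\geq1$ and the center of $F$ contains $C$, then $\sigma(W_{m,l},F)\leq\frac{e}{2k}\,\kappa(m,l)\,A_\Sigma(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $m>0$ and $W:=W_{m,l}\neq0$. If $k=0$, then $W=H^0(\nP^1,\sO(em))$ and $\sigma(W,F)=em(em+1)/2$, so (1) holds. Let $k\geq1$, and assume (1) for $\Sigma'$. We prove (2), and then (1), for $\Sigma$.

\medskip

(2) Write $\kappa:=\kappa(m,l)$. Take a basis $\{f_i\}$ of $W$ compatible both with $\ord_F$ and with the filtration by order, and put $\Gamma:=\sum\dv(f_i)$. It suffices to show that $(\Sigma,\delta\Gamma)$ is klt at some point of $C$ whenever $\delta>0$ is rational and $\delta\kappa<2k/e$.

The elements $\varphi_i:=\ini(f_i)$ coming from the $f_i$ of order $j$ are linearly independent in $\C[t]_{\leq d_j}\otimes W'_{j,m-j}$. Suppose that some of them span a space of dimension $q$ over $\C(t)$. This space projects injectively to a suitable set of $q$ coordinates of $W'_{j,m-j}$, so there are at most $(d_j+1)q$ of them. For a general $t_0\in\C$, evaluation at $t_0$ preserves the ranks of all these finitely many subsets. Then every $\varphi_i(t_0)$ is nonzero, and a subspace $V\subseteq W'_{j,m-j}$ contains $\varphi_i(t_0)$ for at most $(d_j+1)\dim V$ indices $i$.

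Put $\Phi:=\prod_i\varphi_i(t_0)\in R'$, the product being over the whole basis. Lemma \ref{lem:dim} and \eqref{eq:rec} give $\deg\Phi\leq\kappa$. For every prime divisor $F'$ over $\Sigma'$, the preceding paragraph and the induction hypothesis give
$$
\ord_{F'}\Phi\leq\sum_{j\in J}(d_j+1)\,\sigma(W'_{j,m-j},F')\leq\frac{e}{2k}\,\kappa\,A_{\Sigma'}(F').
$$
Since $-K_{\Sigma'}\sim_\Q\frac{2k}{e}H'$, the pair $(\Sigma',\delta\dv\Phi)$ is klt and its anticanonical class is a positive multiple of $H'$. Therefore the cone $(\widehat\Sigma',\delta\dv\Phi)$ is klt \cite[Lemma 3.1]{Kollar}.

Let $\Psi(t,y):=\prod_i(f_i/x_0^m)$. The function $\lambda^{-\deg\Phi}\Psi(t_0+\lambda,\lambda y)$ is regular on $\nA^1_\lambda\times\widehat\Sigma'$, and it restricts to $\Phi$ on $\{\lambda=0\}$. By inversion of adjunction \cite[Theorem 5.50]{KM}, $\delta$ times its divisor is a klt boundary near $(0,o)$. On $\{\lambda\neq0\}$, the map $(\lambda,y)\mapsto(t_0+\lambda,\lambda y)$ is an open immersion. So $(\Sigma,\delta\Gamma)$ is klt at $(t_0+\lambda,o)\in C$ for general $\lambda$.

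\medskip

(1) We follow the idea of \cite[Section 3]{Zhuang}. As $\{f_i\}$ runs over the bases of $W$, the divisors $\Gamma=\sum\dv(f_i)$ form a bounded family, so $\lct(\Sigma,\Gamma)$ takes finitely many values. Let $\delta$ be the smallest. We must show that $\delta mN(m,l)\geq2r/e$. Suppose not. Then $-(K_\Sigma+\delta\Gamma)$ is ample for all these $\Gamma$, by Lemma \ref{lem:dim}.

We have $\delta\,\sigma(W,F)\leq A_\Sigma(F)$ for every $F$. Call $F$ \emph{critical} if equality holds. Every lc place of one of the pairs $(\Sigma,\delta\Gamma)$ is critical, and $G$ permutes the critical divisors. Choose a critical $F$ whose center $Y$ has the smallest dimension. Given $g\in G$, take a basis compatible with both $F$ and $gF$. Then $Y$ and $gY$ are minimal lc centers of the corresponding log canonical pair $(\Sigma,\delta\Gamma)$. A projective log canonical pair with ample anticanonical class has at most one minimal lc center \cite[Theorem 6.6]{Ambro}, so $gY=Y$. Hence $Y$ contains $C$, the only closed $G$-orbit in $\nP^d$. Now (2) and \eqref{eq:kappa} give
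$$
A_\Sigma(F)=\delta\,\sigma(W,F)\leq\delta\,\frac{e}{2r}\,mN(m,l)\,A_\Sigma(F)<A_\Sigma(F),
$$
a contradiction.
\end{proof}

\begin{theorem}\label{thm:beta}
Let $k\geq1$. Then $\beta_\Sigma(F)>0$ for every $G$-invariant prime divisor $F$ over $\Sigma$. In particular, $\Sigma$ is K-polystable.
\end{theorem}

\begin{proof}
The center of $F$ contains $C$. By \eqref{eq:S}, Lemma \ref{lem:dim} and Proposition \ref{prop:estimate}(2),
$$
S_\Sigma(F)\leq\frac rk\,A_\Sigma(F)\lim_{m\to\infty}\frac{\kappa(m,m)}{mN(m,m)}.
$$
The limit is the mean of $1-\mu_1$ on the real simplex $\{\mu_1\geq\dots\geq\mu_r\geq0,\ \sum\mu_i=1\}$ with respect to the density $\prod p_i(\mu)$. In the interior, the density is positive and $1-\mu_1<k/r$. Hence $S_\Sigma(F)<A_\Sigma(F)$, and Theorem \ref{thm:Zhuang} applies.
\end{proof}

\section{Log K-polystability}\label{sec:log}
In this section, $X$ is a Fano variety with a $G$-action that has a GIT stable point. In particular, a general orbit has dimension three. We now write $K:=\C(X)$ and $R_m:=H^0(X,-mK_X)$, where $m$ is always sufficiently divisible.

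Let $\bU\subseteq\bB\subseteq G$ be the groups of unipotent upper triangular and of upper triangular matrices. Let $\xi_+,\xi_0,\xi_-$ be the standard basis of $\mathfrak{sl}_2$, with $[\xi_+,\xi_-]=\xi_0$, acting by derivations. A \emph{weight} is an eigenvalue of $\xi_0$. A \emph{highest weight vector} is a nonzero $\bU$-invariant eigenvector of $\xi_0$ in some $R_m$. The $3$-vector field
$$
\theta:=\xi_+\wedge\xi_0\wedge\xi_-
$$
on $X$ is nonzero and $G$-invariant.

\medskip

By a \emph{valuation} we mean either the trivial valuation or $v=\lambda\ord_F$, where $\lambda\in\Q_{>0}$ and $F$ is a prime divisor on a smooth model $\widetilde X$. This class is preserved by restriction to subfields \cite[Lemma 4.1]{BHJ} and by extension to finite field extensions. We extend $A_X$, $S_X$ and $\beta_X$ homogeneously, with value zero at the trivial valuation.

Near the generic point of $F$, a nonzero rational tensor field $\eta$ is a rational section of a tensor bundle of $\Omega^1_{\widetilde X}(\log F)$. Its \emph{logarithmic order} $\widehat v(\eta)$ is $\lambda$ times the order of this section along $F$. For trivial $v$ we put $\widehat v(\eta):=0$. By the definition of the log discrepancy,
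\begin{equation}\label{eq:hat}
\widehat v(g)=v(g)-mA_X(v)\quad\text{for }0\neq g\in R_m.
\end{equation}

The logarithmic order of a differential form defined over a subfield $K_0\subseteq K$ can be computed in $K_0$. Indeed, let $y_1$ be a uniformizer of $v|_{K_0}$, to be omitted if $v|_{K_0}$ is trivial, and let $y_2,y_3,\dots$ lift a transcendence basis of its residue field. Then $d\log y_1$ has nonzero residue along $F$, and $dy_2,dy_3,\dots$ restrict to independent forms on $F$. So these forms are part of a local basis of $\Omega^1_{\widetilde X}(\log F)$. In particular, a finite field extension does not change the logarithmic order of any tensor field.

For a $G$-invariant valuation $v$, define
$$
s(v):=\widehat v(\theta)\in\Q.
$$
The filtration of $R_m$ given by $v$ consists of $G$-submodules. So $v(\xi f/f)\geq0$ for all $\xi\in\mathfrak{sl}_2$ and $f\in K^*$. This says that $\widehat v(\xi)\geq0$, and therefore $s(v)\geq0$.

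\begin{lemma}\label{lem:disc}
Let $D\sim_\Q-K_X$ be a $G$-invariant effective $\Q$-divisor such that $(X,D)$ is log canonical on $X^{ss}$. Then every $G$-invariant valuation $v$ satisfies
$$
A_X(v)-v(D)+s(v)\geq0.
$$
\end{lemma}

\begin{proof}
Write $mD=\dv(g_D)$ with $g_D\in R_m$. The section $g_D$ is invariant because $G$ has no nontrivial characters. Let $Y:=X^{ss}/\!\!/G$. Since there is a stable point, $\C(Y)=K^G$ and $\dim Y=\dim X-3$. Fix a nonzero rational form $\omega_Y$ of top degree on $Y$. The contraction of a top form on $X$ with $\theta$ is a $K$-multiple of $\omega_Y$. Hence there is a unique rational top form $\omega$ on $X$ whose contraction with $\theta$ is $\omega_Y$. It is $G$-invariant, so $h:=g_D\,\omega^m$ lies in $K^G$. We have $\widehat v(\omega_Y)=s(v)+\widehat v(\omega)$, and \eqref{eq:hat} gives
$$
A_X(v)-v(D)+s(v)=\widehat v(\omega_Y)-\frac{v(h)}{m}.
$$
The right side depends only on $w:=v|_{K^G}$. The left side is nonnegative if the center of $v$ meets $X^{ss}$. It therefore suffices to find one $G$-invariant extension of $w$ whose center meets $X^{ss}$.

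If $w$ is trivial, take the trivial valuation. Otherwise $w$ is a multiple of $\ord_P$, for a prime divisor $P$ on a resolution $Y_1\to Y$. Let $X_1$ be the irreducible component of $X^{ss}\times_YY_1$ that is birational to $X^{ss}$. The morphism $X^{ss}\times_YY_1\to Y_1$ is a good quotient, so the closed invariant subset $X_1$ has closed image. Thus $X_1\to Y_1$ is surjective. Some prime divisor on the normalization of $X_1$ therefore maps dominantly to $P$. It is a component of the preimage of $P$, so it is invariant under the connected group $G$. A multiple of its valuation is the required extension.
\end{proof}

Next, we relate $s(v)$ to the roots of covariants. For a highest weight vector $g$ of weight $n$, put
$$
P_g(y):=\sum_{i=0}^n(-1)^i\,\frac{\xi_-^ig}{i!\,g}\,y^{n-i}\in K[y].
$$
Let $\mathscr Z\subseteq\overline K$ be the set of all roots of all the monic polynomials $P_g$. The derivations $\xi_+,\xi_0,\xi_-$ extend uniquely to $\overline K$.

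\begin{lemma}\label{lem:roots}
Every $\zeta\in\mathscr Z$ satisfies
\begin{equation}\label{eq:roots}
\xi_+\zeta=1,\qquad\xi_0\zeta=-2\zeta,\qquad\xi_-\zeta=-\zeta^2.
\end{equation}
If $v$ is a $G$-invariant valuation, extended in any way to $\overline K$, then $v(\zeta_1-\zeta_2)\geq s(v)$ for all $\zeta_1,\zeta_2\in\mathscr Z$.
\end{lemma}

\begin{proof}
The functions $\epsilon_i:=\xi_-^ig/(i!\,g)$ satisfy $\epsilon_{n+1}=0$ and
$$
\xi_+\epsilon_i=(n-i+1)\epsilon_{i-1},\qquad\xi_0\epsilon_i=-2i\epsilon_i,\qquad\xi_-\epsilon_i=(i+1)\epsilon_{i+1}-\epsilon_1\epsilon_i.
$$
Letting the derivations act on the coefficients of $P=P_g$, we get
$$
\xi_+P=-\partial_yP,\qquad\xi_0P=2y\,\partial_yP-2nP,\qquad\xi_-P=y^2\partial_yP-(ny+\epsilon_1)P.
$$
At a root $\zeta$ of multiplicity $\mu$, the residue of $(\xi P)/P$ is $-\mu\,\xi\zeta$, and the residue of $(\partial_yP)/P$ is $\mu$. This proves \eqref{eq:roots}.

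The set $\mathscr Z$ is infinite. Indeed, general $G$-orbits have larger dimension than $\bB$-orbits, so there is an $h\in K^{\bB}\setminus K^G$. Write $h=g_1/g_2$ with highest weight vectors of the same degree and weight. Since $\xi_-h\neq0$, we have $P_{g_1}\neq P_{g_2}$. The rational function $hP_{g_1}/P_{g_2}$ of $y$ is thus nonconstant, and its value at infinity is $h\notin\C$. So it takes each value $\lambda\in\C$ at some point of $\overline K$. That point is a root of $P_{g_1-\lambda g_2}$.

Given distinct $\zeta_1,\zeta_2\in\mathscr Z$, choose a third element $\zeta_3\in\mathscr Z$, and work in the finite extension $K(\zeta_1,\zeta_2,\zeta_3)$. By invariance, the coefficients of each $P_g$ have nonnegative valuation, so $v(\zeta_3)\geq0$. Hence the form
$$
d\zeta_3\wedge d\log(\zeta_1-\zeta_3)\wedge d\log(\zeta_2-\zeta_3)=\frac{d\zeta_1\wedge d\zeta_2\wedge d\zeta_3}{(\zeta_1-\zeta_3)(\zeta_2-\zeta_3)}
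$$
has nonnegative logarithmic order. By \eqref{eq:roots} and the Vandermonde determinant, its pairing with $\theta$ is $\pm2(\zeta_1-\zeta_2)$. Thus $v(\zeta_1-\zeta_2)\geq\widehat v(\theta)$.
\end{proof}

A $G$-invariant valuation is determined by the logarithmic orders of the highest weight vectors, since these determine its filtration of each $R_m$ up to a shift. The following proposition is the main step.

\begin{proposition}\label{prop:shift}
Let $v$ be a $G$-invariant valuation, and let $s\leq s(v)$ be rational. There is a $G$-invariant valuation $v_s$ such that
\begin{equation}\label{eq:shift}
\widehat{v_s}(g)=\widehat v(g)+s\Big(\frac n2-m\Big)
\end{equation}
for every highest weight vector $g\in R_m$ of weight $n$. Moreover,
\begin{equation}\label{eq:betashift}
\beta_X(v)=\beta_X(v_s)+s\,(b(X)-1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Fix a highest weight vector $g_0$ of weight $n_0>0$, and let $z:=\xi_-g_0/(n_0g_0)\in K$ be the mean of the roots of $P_{g_0}$. Then $\xi_+z=1$, $\xi_0z=-2z$ and $v(z)\geq0$. Since $\bU$ acts on $z$ by translations, $K=K^{\bU}(z)$. The field $K^{\bU}$ is generated by eigenvectors of $\xi_0$. Their weights form a subgroup of $\Z$, which is nonzero because general $\bB$-orbits have dimension two. If $u\in K^{\bU}$ is an eigenvector whose weight generates this subgroup, then $K=K^{\bB}(u,z)$, with $u,z$ algebraically independent over $K^{\bB}$.

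Let $f=\sum h_{n,j}z^j$ be a finite sum in which $h_{n,j}\in K^{\bU}$ has weight $n$. We claim that $v(f)=\min v(h_{n,j})$. The inequality $\geq$ is clear. Conversely, the elements of valuation at least $v(f)$ form a submodule of the rational $\bB$-module $K^{\bB}[u^{\pm1},z]$. This submodule is stable under $\xi_+=\partial/\partial z$, under multiplication by $z$, and under projection to weight spaces. So it contains every $h_{n,j}$, and the claim follows.

Define
$$
v_s\Big(\sum h_{n,j}z^j\Big):=\min_{n,j}\Big(v(h_{n,j})+\frac{sn}{2}\Big).
$$
This is the monomial extension of $v|_{K^{\bB}}$ with $v_s(z)=0$ and with a modified value of $u$. It is $\bB$-invariant, and $v_0=v$.

Choose a smooth model $V$ of $K^{\bB}$ on which $v|_{K^{\bB}}$ is a multiple of $\ord_P$ for a smooth prime divisor $P$. If $v|_{K^{\bB}}$ is trivial, take $P=\emptyset$. Shrinking $V$, we may assume that $\omega_V(P)$ has a generator $\eta$. Each $v_s$ is monomial, with rational weights, for the simple normal crossing pair
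$$
\big(V\times\nP^1_u\times\nA^1_z,\ P+\{u=0\}+\{u=\infty\}\big).
$$
So $v_s$ is a valuation in our sense, and $\omega:=\eta\wedge d\log u\wedge dz$ satisfies $\widehat{v_s}(\omega)=0$ for every $s$. The form $\omega$ is $\bU$-invariant of weight $-2$. Hence $g\,\omega^m\in K^{\bU}$ has weight $n-2m$, and \eqref{eq:shift} follows.

\medskip

\emph{Step 2: invariance.} Since $z$ is a mean of elements of $\mathscr Z$, Lemma \ref{lem:roots} gives $v(\zeta-z)\geq s(v)\geq s$ for all $\zeta\in\mathscr Z$. Let $g$ be a highest weight vector of weight $n$, and write
$$
P_g(y+z)=\sum_{j=0}^n(-1)^jh_jy^{n-j}.
$$
Then $h_j\in K$ is the $j$-th elementary symmetric function of the differences $\zeta-z$, where $\zeta$ runs over the roots of $P_g$. So $v(h_j)\geq js$. By \eqref{eq:roots}, $h_j$ is $\bU$-invariant of weight $-2j$. Therefore $v_s(h_j)=v(h_j)-js\geq0$. Since $v_s(z)=0$, all coefficients of $P_g(y)$ have nonnegative $v_s$-value. In other words,
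\begin{equation}\label{eq:lower}
v_s(\xi_-^ig)\geq v_s(g)\quad\text{for all }i\geq0.
\end{equation}

Let $L\subseteq R_m$ be a step of the filtration given by $v_s$. It is a $\bB$-submodule. By \eqref{eq:lower}, it contains the $G$-submodule $L_1$ generated by $L^{\bU}$. Let $L_2$ be a $G$-stable complement of $L_1$ in $R_m$. Then $L\cap L_2$ is a $\bU$-module without nonzero invariants, so it is zero. Thus $L=L_1$ is $G$-stable. This holds for all $m$ and $L$, so $v_s$ is $G$-invariant.

\medskip

\emph{Step 3: the invariant $\beta$.} By \eqref{eq:hat} and \cite{BJ},
$$
\beta_X(v)=-\lim_{m\to\infty}\frac{1}{m\dim R_m}\sum_i\widehat v(f_i),
$$
where $\{f_i\}$ is a basis of $R_m$ compatible with $v$. The same holds for $v_s$. Both filtrations split along the isotypic components $R_m[n]$ of highest weight $n$. By \eqref{eq:shift}, the logarithmic orders on $R_m[n]$ differ by the constant $s(n/2-m)$. On the irreducible module of highest weight $n$, the mean absolute value of the weights differs from $n/2$ by at most $1$. Hence
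$$
\lim_{m\to\infty}\frac{1}{m\dim R_m}\sum_n\Big(\frac n2-m\Big)\dim R_m[n]=b(X)-1,
$$
and \eqref{eq:betashift} follows.
\end{proof}

Apply Proposition \ref{prop:shift} to the trivial valuation with $s=-1$. We get a $G$-invariant valuation $v_{\hor}$ whose logarithmic order on $R_m[n]\setminus\{0\}$ is $m-n/2$. Let $D\sim_\Q-K_X$ be any $G$-invariant effective $\Q$-divisor. A multiple of $D$ is defined by an element of $R_m[0]$, so \eqref{eq:betashift} and \eqref{eq:hat} give
\begin{equation}\label{eq:hor}
\beta_X(v_{\hor})=b(X)-1\quad\text{and}\quad A_X(v_{\hor})-v_{\hor}(D)=-1.
\end{equation}
In particular, $v_{\hor}$ is nontrivial. Its associated graded ring is that of the filtration by highest weights. By \cite{Popov}, this is the finitely generated domain $\gr R\cong(R^{\bU}\otimes\C[\nA^2])^{\C^*}$, where $G$ acts through its standard action on $\nA^2$. Thus $v_{\hor}$ induces the horospherical contraction of $X$ to $X_0:=\Proj\gr R$, and all $G$-orbits in $X_0$ have dimension at most two.

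\begin{proof}[Proof of Theorem \ref{thm:main2}]
Write $b:=b(X)$. By hypothesis and \eqref{eq:hor}, we have $b>1$, so $0<c_0<1$. For every valuation $v$,
$$
\beta_{X,cD}(v)=A_X(v)-c\,v(D)-(1-c)S_X(v)=(1-c)\beta_X(v)+c\,\big(A_X(v)-v(D)\big).
$$
In particular, $\beta_{X,cD}(v_{\hor})=(1-c)b-1=b(c_0-c)$. This proves (1).

\medskip

Now assume that $(X,D)$ is log canonical on $X^{ss}$ and that $c\leq c_0$. Let $v$ be a nontrivial $G$-invariant valuation, and put $s:=s(v)\geq0$. Lemma \ref{lem:disc} and Proposition \ref{prop:shift} give
\begin{equation}\label{eq:final}
\beta_{X,cD}(v)\geq(1-c)\,\beta_X(v_s)+s\,b\,(c_0-c).
\end{equation}
Both terms on the right are nonnegative. Hence $A_X(v)-c\,v(D)\geq(1-c)S_X(v)>0$. Applying this on a $G$-equivariant log resolution, we see that $(X,cD)$ is klt. By Theorem \ref{thm:Zhuang}, it is K-semistable.

Suppose that $\beta_{X,cD}(v)=0$. Then $\beta_X(v_s)=0$ by \eqref{eq:final}, so $v_s$ is trivial. By \eqref{eq:shift}, this forces $s>0$ and $v=s\,v_{\hor}$. Then $c=c_0$ by \eqref{eq:final}. So for $c<c_0$, Theorem \ref{thm:Zhuang} shows that $(X,cD)$ is K-polystable.

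\medskip

It remains to treat $c=c_0$. The Futaki invariant of the test configuration given by $v_{\hor}$ is a positive multiple of $\beta_{X,c_0D}(v_{\hor})$ \cite[Theorem 5.2 and Section 6]{Fujita}, so it vanishes. Suppose that this test configuration is a product, induced by a one-parameter subgroup $\lambda$ of $\Aut(X)$. Since $G$ preserves the filtration, it maps to the subgroup $U(\lambda)\rtimes Z(\lambda)$ of $\Aut(X)$ defined by $\lambda$, where $U(\lambda)$ is unipotent and $Z(\lambda)$ is the centralizer. The action of $G$ on $X_0\cong X$ is obtained by projecting to $Z(\lambda)$. By the conjugacy of Levi subgroups, the two actions are conjugate under $U(\lambda)$. This is impossible, because $X$ has three-dimensional orbits and $X_0$ does not. Thus $(X,c_0D)$ is not K-polystable.

Finally, we use \cite[Proposition 2.8]{ADL}. It states that if a reductive group acts on a K-semistable log Fano pair that is not K-polystable, then the K-polystable degeneration is induced by an invariant prime divisor with $\beta=0$. We have shown that the valuation of such a divisor is a multiple of $v_{\hor}$.
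\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Theorem \ref{thm:beta} and Proposition \ref{prop:lc}, both parts of Theorem \ref{thm:main2} apply to $X=\Sigma$ and $D=\frac1kT$. Proposition \ref{prop:b} gives $c_0=1-e/M_{k,d}=kc_{k,d}$. Since $cT=kcD$, all the assertions follow.
\end{proof}

\begin{remark}
For $k=1$, the surface $T$ is the only invariant prime divisor on $\Sigma$, so Theorem \ref{thm:main1} covers every $G$-invariant boundary. For $k\geq2$ there are infinitely many invariant divisors $D\sim_\Q-K_\Sigma$. By Theorem \ref{thm:main2}(1), none of them has a larger K-semistable range than $\frac1kT$. The range can be smaller if $(\Sigma,D)$ is not log canonical on $\Sigma^{ss}$, and we do not determine it in that case. For example, let $(k,d)=(2,6)$, so that $-K_\Sigma\sim3H$ and $c_0=179/239$. If $Q$ is the invariant quadric in $\nP^6$ and $D=\frac32Q|_\Sigma$, then $(\Sigma,cD)$ is not klt for $c\geq2/3$. So the hypothesis in Theorem \ref{thm:main2}(2) cannot be dropped.
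\end{remark}

\section{Anticanonical Polar Cylinders}\label{sec:cyl}
An open subset of a Fano variety $X$ is a \emph{$(-K_X)$-polar cylinder} if it is the product of $\nA^1$ with an affine variety and its complement is the support of an effective $\Q$-divisor $D\sim_\Q-K_X$.

\begin{proof}[Proof of Proposition \ref{prop:cyl}]
Take $D:=\frac{2r}{e}\dv(x_0)\sim_\Q-K_\Sigma$. By Lemma \ref{lem:chart}, the complement of its support is isomorphic to $\nA^1\times\widehat\Sigma'$.
\end{proof}

\end{document}
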